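\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ds}{\mathcal D^{s,2}}
\newcommand{\Du}{\mathcal D^{1,2}}
\newcommand{\Co}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Fractional unique continuation at rough boundary points]
{Unique continuation and asymptotics at rough boundary points for fractional elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
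\subjclass[2020]{35R11, 35B60, 31B25, 35C20}
\keywords{Fractional Laplacian; boundary unique continuation; Mellin transform; Dini domains}

\begin{abstract}
We consider solutions to $(-\Delta)^su=hu$ in an open subset of $\R^N$ which vanish outside the set near a boundary point. For $s\le\frac12$ we prove strong unique continuation from that point with no regularity of the boundary, allowing $h\in L^{N/2s}$ if $s<\frac12$. The only exception is that of infinitely thin sets, where every solution vanishes to infinite order. For $s>\frac12$ and $N\ge4$ the property fails in a $C^1$ domain with $h=0$. In $C^{1,\mathrm{Dini}}$ domains it holds for every $s$, with no differentiability of $h$, and there we also find the asymptotic profile of solutions.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a dimension $N\ge2$, an order $s\in(0,1)$ and an open set $\Omega\subset\R^N$ with $0\in\partial\Omega$. We ask how fast a nontrivial solution to
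\begin{equation}\label{P}
(-\Delta)^su=hu\quad\text{in }\Omega\cap B_R',\qquad u=0\quad\text{in }B_R'\setminus\Omega
\end{equation}
can vanish at the origin. Here $B_R'=\{x\in\R^N:|x|<R\}$.

At interior points, vanishing of infinite order was excluded by Fall and Felli \cite{FF} with a frequency function, and by R\"uland \cite{Ru} with Carleman estimates. Recently Prasad \cite{Pr} reached the scale invariant class $h\in L^{N/2s}$ for $N\ge3$. At boundary points, De Luca, Felli and Vita \cite{DFV} obtained sharp asymptotics and strong unique continuation when $\partial\Omega$ is $C^{1,1}$ and $h\in W^{1,p}$, $p>\frac N{2s}$. In \cite{DFV2} they treated vertices of cones with $C^{1,1}$ cross-section, for the same potentials plus a Hardy term. To our knowledge these are the best boundary results for \eqref{P}. For harmonic functions, boundary unique continuation is known in convex and Dini domains \cite{AE,AEK,KN}, and asymptotic expansions are given in \cite{KZ,KL}.

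We show that the role of the boundary changes at $s=\frac12$. Up to this value no regularity is needed, while beyond it even a $C^1$ boundary is not enough.

Let $\Ds$ be the completion of $C_c^\infty(\R^N)$ for the product $(u,v)=\int|\xi|^{2s}\widehat u\,\overline{\widehat v}\,d\xi$, and let $2^*=\frac{2N}{N-2s}$. Potentials are real and are set to zero outside $\Omega\cap B'_R$. A solution to \eqref{P} is a real $u\in\Ds$ which vanishes quasi-everywhere in $B'_R\setminus\Omega$ and satisfies $(u,\varphi)=\int hu\varphi\,dx$ for all $\varphi\in C_c^\infty(\Omega\cap B_R')$. For Lipschitz boundaries, ``quasi-everywhere'' may be replaced by ``almost everywhere''.

We write $z=(x,t)\in\R^N\times(0,\infty)$, $x=(x',x_N)$, $d\mathfrak m=t^{1-2s}dz$ and $B_r^+=\{|z|<r,\ t>0\}$. The Caffarelli--Silvestre extension \cite{CS} of $u$ is denoted by $U=\mathcal H(u)$, so that
\[
\operatorname{div}(t^{1-2s}\nabla U)=0,\qquad U(\cdot,0)=u,\qquad-\lim_{t\to0^+}t^{1-2s}\partial_tU=\kappa_s(-\Delta)^su
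\]
with $\kappa_s>0$. The symbol $O(r^\infty)$ means $O(r^n)$ for every $n$ as $r\to0^+$. We call $u$ \emph{flat} if $\int_{B_r'}u^2dx=O(r^\infty)$, and $U$ \emph{flat} if $\int_{B_r^+}U^2\dm=O(r^\infty)$.

The limit profiles come from the following problem on the upper half-sphere:
\begin{equation}\label{eig}
-\operatorname{div}_{\Sp^N}(\theta_{N+1}^{1-2s}\nabla_{\Sp^N}Y)=\mu\,\theta_{N+1}^{1-2s}Y\quad\text{in }\Sp^N_+,
\end{equation}
with $Y=0$ on $\Sp^{N-1}\cap\{\theta_N\ge0\}$ and the weighted Neumann condition on the rest of $\Sp^{N-1}$. By \cite[Appendix B]{DFV}, its eigenvalues are $\mu_k=(k+s)(k+N-s)$, $k\in\N=\{0,1,\dots\}$.

We use two geometric conditions. Each is required for all small $r$, with some nondecreasing $\omega>0$ such that $\int_0^1\omega(r)\frac{dr}r<\infty$.
\begin{itemize}
\item[(D)] $B_r'\cap\{x_N<-r\omega(r)\}\subset B_r'\cap\Omega\subset\{x_N<r\omega(r)\}$.
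\item[(S)] $\Omega\cap B_r'$ is star-shaped with respect to a point $c_r$ with $|c_r|\le r\omega(r)$. That is, it is mapped into itself by $x\mapsto c_r+\lambda(x-c_r)$ for $0<\lambda\le1$.
\end{itemize}
Convex sets and arbitrary open cones satisfy (S). Both conditions hold if $\Omega=\{x_N<g(x')\}$ near $0$, with $g$ Lipschitz, $g(0)=0$ and $2|\nabla g(x')|\le\omega(|x'|)$. Indeed $\lambda g(x')-g(\lambda x')\le(1-\lambda)r\omega(r)$ for $|x'|<r$, so one may take $c_r=-r\omega(r)e_N$. In particular, both hold at every boundary point of a $C^{1,\mathrm{Dini}}$ domain. Finally, let
\[
p_*=\frac N{2s}\quad\text{if }s<\tfrac12,\qquad
p_*=\max\Big\{\frac N{2s},\frac{2N-2}{4s-1}\Big\}\quad\text{if }s\ge\tfrac12 .
\]

\begin{Theorem}\label{t:asym}
Let $\Omega$ satisfy {\rm(D)}, and also {\rm(S)} if $s\ge\frac12$. Let $h\in L^p$ with $p>p_*$, and let $u\not\equiv0$ solve \eqref{P}. Then there are $k\in\N$ and an eigenfunction $Y$ of \eqref{eig} with eigenvalue $\mu_k$ such that $Y(\cdot,0)\not\equiv0$ and, as $\lambda\to0^+$,
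\[
\frac{u(\lambda x)}{\lambda^{k+s}}\to|x|^{k+s}Y\Big(\frac x{|x|},0\Big)\ \text{ in }H^s(B_1'),\qquad
\frac{U(\lambda z)}{\lambda^{k+s}}\to|z|^{k+s}Y\Big(\frac z{|z|}\Big)\ \text{ in }H^1(B_1^+,d\mathfrak m).
\]
\end{Theorem}

This contains \cite[Theorems 1.2 and 1.3]{DFV}. Indeed, a potential in $W^{1,p}$ with $p>\frac N{2s}$ is bounded near $0$ if $s\le\frac12$, and belongs to $L^{N/(2s-1)}$ if $s>\frac12$, where $\frac N{2s-1}>p_*$. The main step of the proof is the exclusion of flat solutions, which needs much less.

\begin{Theorem}\label{t:sucp}
Let $u$ solve \eqref{P} in one of the following cases:
\begin{itemize}
\item[(a)] $s<\frac12$, $\Omega$ is any open set and $h\in L^{N/2s}$;
\item[(b)] $s=\frac12$, $\Omega$ is any open set and $h\in L^\infty$;
\item[(c)] $s\ge\frac12$, $\Omega$ satisfies {\rm(S)} and $h\in L^p$ with $p>p_*$.
\end{itemize}
If $U$ is flat, then $u\equiv0$ in $\R^N$.
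\end{Theorem}

For $u$ itself there is exactly one obstruction. Let $\lambda_1(r)$ be the infimum of $(\varphi,\varphi)$ over $\varphi\in C_c^\infty(\Omega\cap B_r')$ with $\|\varphi\|_{L^2}=1$. We say that $\Omega$ is \emph{infinitely thin} at $0$ if $1/\lambda_1(r)=O(r^\infty)$. A set containing a cone, or a cusp of finite order, with vertex at $0$ is not infinitely thin.

\begin{Corollary}\label{c:sucp}
In each case of Theorem \ref{t:sucp}, if $\Omega$ is not infinitely thin at $0$, then the only flat solution to \eqref{P} is $u\equiv0$. If $\Omega$ is infinitely thin at $0$, then every solution $u$ is flat.
\end{Corollary}

The next result shows that the threshold $s=\frac12$ is sharp, and that above it $C^{1,\mathrm{Dini}}$ cannot be replaced by $C^1$.

\begin{Theorem}\label{t:ce}
Let $\frac12<s<1$ and $N\ge4$. There are a bounded $C^1$ domain $\Omega$, with $0\in\partial\Omega$ and $\partial\Omega\setminus\{0\}$ smooth, and a solution $u\not\equiv0$ to \eqref{P} with $h=0$, such that $|u(x)|+|U(x,t)|=O(|(x,t)|^n)$ for every $n$.
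\end{Theorem}

Two questions are left open. The first is whether Theorem \ref{t:ce} holds for $N=2,3$. The second is the optimal class of potentials for $s\ge\frac12$: in that range our exponent $p_*$ equals the scaling exponent $\frac N{2s}$ only when $N\le4s$.

For (a) and (b) we test the equation with $|x|^{-2\tau}u$, which is admissible in any open set. As in Jerison and Kenig \cite{JK}, we diagonalize by the Mellin transform and choose $\tau$ between the exceptional exponents. The new point is that the conjugated symbol then has positive real part if $s\le\frac12$. Gaps of a related kind were found for homogeneous solutions to thin obstacle problems in \cite{FS,CC}. For (c) we build a frequency function from the energy of the harmonic replacement, so that $h$ is never differentiated. We estimate it in the manner of Agmon and Nirenberg \cite{AN}, and move the centre as in \cite{KN}. As in \cite{KL}, the asymptotics are then derived with no monotonicity formula. The counterexample follows the idea of Pli\'s \cite{Pl} of passing through modes of faster and faster decay. Here each passage is produced by a change of the domain alone.

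Section \ref{s:set} fixes the setting and reduces Corollary \ref{c:sucp} to Theorem \ref{t:sucp}. That theorem is proved in Sections \ref{s:mel} and \ref{s:freq}. Sections \ref{s:asym} and \ref{s:ce} contain the proofs of Theorems \ref{t:asym} and \ref{t:ce}. The eigenvalue count behind the counterexample is in Appendix \ref{s:app}.

\section{Functional setting and flatness of the extension}\label{s:set}

The spaces $L^2(B_r^+)$ and $H^1(B_r^+)$ always carry the measure $\mathfrak m$, and those on $\Sp^N_+$ the weight $\theta_{N+1}^{1-2s}$. The space $\Du$ is the completion of $C_c^\infty(\overline{\R^{N+1}_+})$ for $\int|\nabla V|^2\dm$. We set $[V]_r=\|V(r\,\cdot)\|_{L^2(B_1^+)}$. We fix a smooth radial cut-off $\chi$, equal to $1$ for $|z|\le1$ and supported in $|z|<2$, and put $\chi_r=\chi(\cdot/r)$.

A function \emph{vanishes off} $\Omega$ if its trace on $\{t=0\}$ is zero quasi-everywhere outside $\Omega$. An $H^s$ function vanishing quasi-everywhere outside an open set is a limit of test functions supported in that set \cite[Theorem 10.1.1]{AH}. Hence
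\begin{equation}\label{weak}
\int_{B_R^+}\nabla U\cdot\nabla V\dm=\kappa_s\int_{B_R'}huV\,dx
\end{equation}
for all $V\in H^1(B_R^+)$ vanishing off $\Omega$ and on $\{|z|=R\}$. A function in $H^1(B_R^+)$ which vanishes off $\Omega$ and satisfies \eqref{weak} with $h=0$ is called \emph{$\Omega$-harmonic} in $B_R^+$. We use the following standard facts.

\begin{itemize}
\item[(F1)] The traces $\Du\to\Ds\subset L^{2^*}$ and $H^1(B_1^+)\to H^s(B_1')$ are continuous. Hardy's inequality $\int|z|^{-2}V^2\dm\le C\int|\nabla V|^2\dm$ holds in $\Du$, and $\|\nabla V\|_{L^2(B_1^+)}+\|V\|_{L^2(\Sp^N_+)}$ is an equivalent norm on $H^1(B_1^+)$; see \cite[Section 2]{FF}.
\item[(F2)] If $W$ is $\Omega$-harmonic in $B_r^+$, the even reflection of $|W|$ is a subsolution. By \cite{FKS}, $\sup_{B^+_{\sigma r}}|W|\le C(N,s,\sigma)[W]_r$ for $\sigma<1$.
\item[(F3)] Solutions to $\operatorname{div}(t^{1-2s}\nabla W)=0$ are analytic in $t>0$. If $W$ and $t^{1-2s}\partial_tW$ vanish on a ball of $\{t=0\}$, then $W$ vanishes near that ball \cite[Proposition 2.2]{Ru}, hence on the whole connected component.
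\item[(F4)] Let $\Co$ be an open cone. The homogeneous $\Co$-harmonic functions of degree $\gamma\ge0$ correspond to the eigenfunctions on $\Sp^N_+$, vanishing off $\Co$, with eigenvalue $\gamma(\gamma+N-2s)$. By separation of variables, each $\Co$-harmonic $W$ in $B_r^+$ is an $L^2(B_r^+)$-orthogonal sum of homogeneous ones.
\end{itemize}
We denote by $\E(\Co,\gamma)$ the finite-dimensional span of the homogeneous $\Co$-harmonic functions of degree less than $\gamma$. If $W$ in (F4) is orthogonal to $\E(\Co,\gamma)$, we say that it has \emph{order at least $\gamma$}. In that case $[W]_\rho\le(\rho/r)^\gamma[W]_r$ for $\rho\le r$.

Testing \eqref{weak} with $\chi_r^2U$ gives
\begin{equation}\label{cacc}
\int|\nabla(\chi_rU)|^2\dm=\int U^2|\nabla\chi_r|^2\dm+\kappa_s\int h\chi_r^2u^2\,dx .
\end{equation}
When $\|h\|_{L^{N/2s}(B'_{2r})}$ is small, the last term is absorbed by the left-hand side.

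\begin{Lemma}\label{l:flat}
Let $h\in L^{N/2s}$ and let $u$ solve \eqref{P}. If $\Omega$ is infinitely thin at $0$, then $u$ is flat. If it is not, and $u$ is flat, then $U$ is flat.
\end{Lemma}

\begin{proof}
By (F1), $\chi_ru$ is bounded in $\Ds$. Thus $\int_{B_r'}u^2\le C/\lambda_1(2r)$, which is the first claim.

Now let $u$ be flat. The Gagliardo form of the scalar product and the equation give
\[
\|\chi_ru\|_{\Ds}^2=\int h\chi_r^2u^2\,dx+c\iint\frac{u(x)u(y)(\chi_r(x)-\chi_r(y))^2}{|x-y|^{N+2s}}\,dx\,dy .
\]
For small $r$ the first term is absorbed. By Young's inequality, the second is at most $Cr^{-2s}\|u\|_{L^2(B'_{2r})}\|u\|_{L^{2^*}}$. Hence $\|\chi_ru\|_{\Ds}=O(r^\infty)$.

By the Poisson formula, in $B_r^+$ we have
\[
U=\mathcal H(\chi_{2r}u)+t^{2s}\Phi_r,\qquad
\Phi_r(x,t)=c\int\frac{(1-\chi_{2r}(y))u(y)}{(|x-y|^2+t^2)^{N/2+s}}\,dy .
\]
In $B_r'$, $(-\Delta)^s((1-\chi_{2r})u)$ is a fixed nonzero multiple of $\Phi_r(\cdot,0)$. As $u$ is flat, each derivative of $\Phi_r$ is bounded in $B_r^+$ uniformly in $r$, and its value at $0$ converges with error $O(r^\infty)$. So there is a formal power series $\sum_jt^{2j}P^{(j)}(x)$ whose truncation at degree $n$ differs from $\Phi_r$ by $O(r^{n+1})$ in $B_r^+$. The equation for $t^{2s}\Phi_r$ gives
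\[
\Delta P^{(j)}+(2j+2)(2j+2+2s)P^{(j+1)}=0 .
\]
It therefore suffices to show that $P=P^{(0)}$ is zero.

Since $\Omega$ is not infinitely thin, along a sequence $r\to0$ there are $\varphi_r\ge0$ supported in $\Omega\cap B_r'$ with $\|\varphi_r\|_{L^2}=1$ and $\|\varphi_r\|_{\Ds}\le r^{-M}$. Interpolation between $L^1$ and $L^{2^*}$ gives $\|\varphi_r\|_{L^1}\ge r^{M'}$ for some $M'$. Let $P_n$ be the truncation of $P$ at degree $n$. Testing \eqref{P} with $P_n\varphi_r$, we get $\int P_n^2\varphi_r=O(r^n)$.

Suppose that $P\ne0$, and let $d$ be its lowest degree. For $n\ge d$, some directional derivative of $P_n$ of order $d$ is nonzero at $0$. The one-dimensional sublevel set estimate then gives $|B_r'\cap\{|P_n|<r^K\}|\le Cr^{K/d}$ for $K>0$ and small $r$; if $d=0$ the set is empty. Fix $K>0$ with $K>2dM'$. By the Cauchy--Schwarz inequality, $\int P_n^2\varphi_r\ge\frac12r^{2K+M'}$ for small $r$. This is a contradiction when $n>2K+M'$.
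\end{proof}

Corollary \ref{c:sucp} follows from Lemma \ref{l:flat} and Theorem \ref{t:sucp}.

\section{The Mellin symbol and arbitrary open sets}\label{s:mel}

Write $x=e^y\theta$ with $(y,\theta)\in\mathcal Z=\R\times\Sp^{N-1}$. For $u\in\Ds$ let
\begin{equation}\label{cyl}
v=|x|^{\frac{N-2s}2}u,\qquad f=|x|^{\frac{N+2s}2}(-\Delta)^su .
\end{equation}
A subscript $\ell$ denotes the projection on spherical harmonics of degree $\ell$, and $\widehat v_\ell(\zeta)=\int e^{-\zeta y}v_\ell\,dy$. By \cite[Theorem 1.1]{DG}, on the line $\Re\zeta=0$ we have
\begin{equation}\label{symb}
\widehat f_\ell=\Theta_\ell\,\widehat v_\ell,\qquad
\Theta_\ell(\zeta)=4^sG\Big(\frac{\nu_\ell+\zeta}2\Big)G\Big(\frac{\nu_\ell-\zeta}2\Big),\qquad
G(w)=\frac{\Gamma(w+s)}{\Gamma(w)},
\end{equation}
where $\nu_\ell=\ell+\frac{N-2s}2$. In particular, $u\mapsto v$ is an isomorphism of $\Ds$ onto $H^s(\mathcal Z)$. For integers $k\ge1$ we set
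\[
\tau_k=k+\tfrac{N+1}2,\qquad \Lambda=1+|\ell-k|+|\xi| .
\]

\begin{Lemma}\label{l:symb}
Let $\Theta=\Theta_\ell(\tau_k+i\xi)$. With constants depending only on $N$ and $s$:
\begin{itemize}
\item[(i)] if $s\ne\frac12$, then $|\Theta|\asymp\Lambda^s(k+\Lambda)^s$;
\item[(ii)] if $s<\frac12$, then $\Re\Theta\ge\cos(\pi s)|\Theta|$;
\item[(iii)] if $s=\frac12$ and $\xi\ne0$, then $\Re\Theta\ge c\min\{1,\xi^2\}$;
\item[(iv)] if $s>\frac12$ and $\xi=0$, then $\Theta<0$ for $\ell\le k+1$ and $\Theta>0$ for $\ell\ge k+2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $\tau=\tau_k$, $\nu=\nu_\ell$, $\zeta=\tau+i\xi$ and $w=\frac{\nu-\zeta}2$, so that $2\Re w=\ell-k-s-\frac12$. By Stirling's formula, $|G|\asymp|\cdot|^s$ in the half-plane with real part at least $\frac{1-s}2$. In the opposite half-plane we use the reflection formula
\[
G(w)=G(1-s-w)\,\frac{\sin\pi w}{\sin\pi(w+s)} .
\]
If $s\ne\frac12$, both $\Re w$ and $\Re w+s$ stay away from $\Z$, so the quotient of sines has modulus $\asymp1$. This proves (i). If $s=\frac12$ the quotient is $\tan\pi w$, and we get
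\begin{equation}\label{half}
|\Theta|\ge c\min\{1,|\xi|\}\,\Lambda .
\end{equation}
In case (iv), $w>0$ for $\ell\ge k+2$. For $\ell\le k+1$ we have $w\in(-s,0)-\N$, and there $G<0$.

For (ii) and (iii) we may assume $\xi>0$. For $J\subset\R$ let
\[
\vartheta(J)=\int_J\frac{\xi\,d\sigma}{(\sigma-\tau)^2+\xi^2}
\]
be the angle under which $J$ is seen from $\zeta$. Let $J=\bigcup_{j\ge0}[\nu+2j,\nu+2j+2s]$, and let $\widetilde J$ be the same union over $j\in\Z$. Euler's product $G(w)=\lim_nn^s\prod_{j=0}^n\frac{w+j}{w+j+s}$ shows that
\[
\arg\Theta=\vartheta(-J)-\vartheta(J)\in[-\vartheta(J),0].
\]
Since $\tau-\nu-s\in\frac12+\Z$, the reflection about $\tau$ maps $\widetilde J$ onto $\widetilde J+1$. For $s\le\frac12$ these two sets do not overlap, and their union is $\{\sigma:\operatorname{dist}(\sigma-\tau,\Z)\ge\frac12-s\}$. The $1$-periodization of the kernel of $\vartheta$ is
\[
\frac{\pi\sinh2\pi\xi}{\cosh2\pi\xi-\cos2\pi(\sigma-\tau)} .
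\]
It has mean $\pi$ and decreases with $\operatorname{dist}(\sigma-\tau,\Z)$. Therefore $2\vartheta(\widetilde J)\le2\pi s$, and
\[
|\arg\Theta|\le\pi s-\vartheta(\widetilde J\setminus J).
\]
This proves (ii). For $s=\frac12$ we have
\[
\vartheta(\widetilde J\setminus J)\ge\sum_{j\ge1}\frac{\xi}{(|\nu-\tau|+2j)^2+\xi^2}\ge\frac{c\,\xi}{\Lambda},
\]
and (iii) follows from \eqref{half}.
\end{proof}

The following Sobolev inequality is uniform in $k$. Its proof is modelled on that of a Euclidean analogue in \cite{Ha}.

\begin{Lemma}\label{l:sob}
For all $k\ge1$ and $v\in H^s(\mathcal Z)$,
\[
\|v\|_{L^{2^*}(\mathcal Z)}^2\le C(N,s)\sum_\ell\int_\R\Lambda^s(k+\Lambda)^s\|\widehat v_\ell(i\xi)\|_{L^2(\Sp^{N-1})}^2\,d\xi .
\]
\end{Lemma}

\begin{proof}
Sogge's theorem \cite{So} states that $\|\varphi_\ell\|_{L^{2N/(N-2)}}\le C(1+\ell)^{\frac{N-2}{2N}}\|\varphi_\ell\|_{L^2}$ on $\Sp^{N-1}$; for $N=2$ this is trivial. Let $1\le\mu\le2k$. By the Cauchy--Schwarz inequality and interpolation with $L^2$, a function $\varphi$ containing only degrees $|\ell-k|\le\mu$ satisfies
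\[
\|\varphi\|_{L^{2^*}}\le C\big(k^{\frac{N-2}{2N}}\mu^{\frac12}\big)^s\|\varphi\|_{L^2}.
\]
For dyadic $\mu\le2k$, let $v^\mu$ be the part of $v$ with $\mu/2<\Lambda\le\mu$. Bernstein's inequality in $y$ contributes a factor $\mu^{s/N}$, so
\[
\|v^\mu\|_{L^{2^*}}\le C(\mu/k)^{s/N}(k\mu)^{s/2}\|v^\mu\|_{L^2}.
\]
The factors $(\mu/k)^{s/N}$ have a bounded sum. On the remaining part of $v$ we have $\Lambda>k$, hence $\Lambda\ge c(1+\ell+|\xi|)$, and the usual Sobolev inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sucp} in cases {\rm(a)} and {\rm(b)}]
After a dilation, $R>2$ and the norm of $h$ in $L^{N/2s}(B_2')$, respectively $L^\infty(B'_2)$, is as small as we wish. Since $U$ is flat, \eqref{cacc} gives $\|\chi_rU\|_{\Du}=O(r^\infty)$. Thus $\|\chi_ru\|_{\Ds}=O(r^\infty)$. Moreover, by Hardy's inequality,
\[
\kappa_s|(u,\chi_r\varphi)|=\Big|\int\nabla U\cdot\nabla(\chi_r\mathcal H(\varphi))\dm\Big|\le O(r^\infty)\|\varphi\|_{\Ds}.
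\]
A dyadic partition of unity now shows that $e^{-\tau y}v\in H^s(\mathcal Z)$ and $e^{-\tau y}f\in H^{-s}(\mathcal Z)$, continuously in $\tau\ge0$.

Hence $\widehat v_\ell$ and $\widehat f_\ell$ are holomorphic for $\Re\zeta>0$. The function $(1+\zeta)^{-2}(\widehat f_\ell-\Theta_\ell\widehat v_\ell)$ is holomorphic for $0<\Re\zeta<\nu_0$, and tends to zero in $L^2$ on vertical lines as $\Re\zeta\to0^+$. It therefore vanishes. By analytic continuation, \eqref{symb} holds for all $\Re\zeta>0$ away from the poles.

Let $\tau=\tau_k$ and $v^\tau=e^{-\tau y}v$. Plancherel's theorem gives
\[
\mathcal Q:=\frac1{2\pi}\sum_\ell\int_\R\Re\Theta_\ell(\tau+i\xi)\,\|\widehat v_\ell(\tau+i\xi)\|^2d\xi
=\langle f,e^{-2\tau y}v\rangle=(u,|x|^{-2\tau}u).
\]
The function $\chi|x|^{-2\tau}u$ is an admissible test function in \eqref{P}. The multiplier $(1-\chi)e^{-2\tau y}$ has $C^1$ norm $O(\tau)$ on $\mathcal Z$. Consequently
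\begin{equation}\label{key}
\mathcal Q\le\int_{B_2'}|h||x|^{-2\tau}u^2\,dx+C\tau\|u\|_{\Ds}^2 .
\end{equation}

In case (a), Lemmas \ref{l:symb} and \ref{l:sob} give $\mathcal Q\ge c\|v^\tau\|^2_{L^{2^*}(\mathcal Z)}=c\||x|^{-\tau}u\|_{L^{2^*}(\R^N)}^2$. By H\"older's inequality the potential term is absorbed, so $\|v^\tau\|_{L^{2^*}}^2=O(\tau)$.

In case (b), Lemma \ref{l:symb} gives $\mathcal Q\ge cd^2$, where $d=\|v^\tau(\cdot+1)-v^\tau\|_{L^2(\mathcal Z)}$. For $j\ge0$, let $a_j$ be the $L^2$ norm of $v^\tau$ on $\{-j<y<1-j\}$. Then $a_0\le\|v\|_{L^2}$ and $a_j\le a_0+jd$. The potential term in \eqref{key} is at most
\[
C\|h\|_{L^\infty(B_2')}\sum_je^{-j}a_j^2\le C\|h\|_{L^\infty(B_2')}(a_0^2+d^2).
\]
Hence $d^2=O(\tau)$, and $a_j^2=O(\tau)$ for each $j$.

In both cases, letting $k\to\infty$ yields $u=0$ in $B_1'$. Then $u=(-\Delta)^su=0$ in the nonempty open set $\Omega\cap B_1'$, and (F3) gives $u\equiv0$.
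\end{proof}

\section{An Almgren type frequency function for rough potentials}\label{s:freq}

Here $s\ge\frac12$. Lowering $p$ if necessary, we assume that $p>p_*$ is close to $p_*$. Let $I(r)=\int_{B_r^+}U^2\dm$, which is positive by (F3) if $u\not\equiv0$.

\begin{Proposition}\label{p:three}
Let $u\not\equiv0$ solve \eqref{P} with $R=1$, and let $\Omega\cap B_1'$ be star-shaped with respect to $0$, which need not lie on $\partial\Omega$. Let $r_0<r_1<r_2\le1$, with $l_i=\log(r_i/r_{i-1})\in[\frac12,1]$ for $i=1,2$. If $\eta=\|h\|_{L^p}$ is small, then
\[
\log\frac{I(r_1)}{I(r_0)}\le(1+C\eta)\frac{l_1}{l_2}\log\frac{I(r_2)}{I(r_1)} .
\]
The smallness and the constant $C$ depend only on $N,s,p$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a first order equation.} For $y<0$ set $U_y=U(e^y\cdot)$, $h_y=e^{2sy}h(e^y\cdot)$ and $\phi(y)=U_y|_{\Sp^N_+}$. Then $\phi\in H^1_{\rm loc}((-\infty,0);L^2(\Sp^N_+))$. Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sp^N_+)$.

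Let $\mathcal V_y$ be the space of functions in $H^1(B_1^+)$ vanishing off $e^{-y}\Omega$. By star-shapedness, $\mathcal V_y$ shrinks as $y$ increases. If $\psi$ is the restriction to $\Sp^N_+$ of an element of $\mathcal V_y$, let $W_y\psi$ be the element of least Dirichlet energy with that restriction, and let $q_y(\psi)$ be its energy. The quadratic forms $q_y$ are nondecreasing in $y$. Define
\[
E(y)=q_y(\phi(y)),\qquad H(y)=\|\phi(y)\|^2,\qquad\mathcal N=E/H .
\]
Testing the equation with $U_y-W_y\phi$ gives $\|U_y-W_y\phi\|_{H^1}\le C\eta\|U_y\|_{H^1}$. Hence
\begin{equation}\label{EH}
\|U_y\|_{H^1(B_1^+)}^2\le C(E+H).
\end{equation}
In particular $H>0$, since $H=0$ would force $E=0$.

For $V\in\mathcal V_y$, test the equation with $V\min\{1,(1-|z|)/\e\}$ and let $\e\to0$. At every Lebesgue point $y$ of $\phi'$ we obtain
\begin{equation}\label{green}
\int_{B_1^+}\nabla U_y\cdot\nabla V\dm=\langle\phi',V\rangle+\kappa_s\int_{B_1'}h_yU_yV\,dx .
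\end{equation}
For $V=W_y\psi$ this reads
\begin{equation}\label{ode}
q_y(\phi,\psi)=\langle\phi'+F,\psi\rangle,\qquad\text{where }\ \langle F(y),\psi\rangle:=\kappa_s\int_{B_1'}h_yU_y\,W_y\psi\,dx .
\end{equation}

\emph{Step 2: the error term.} We claim that $F(y)\in L^2(\Sp^N_+)$ for a.e.\ $y$, with
\begin{equation}\label{F}
\|F\|\le\delta\sqrt{E+H},\qquad\|\delta\|_{L^2(-\infty,0)}\le C\eta .
\end{equation}
Let $\beta=2s-\frac12-\frac{N-1}p$ and $p_0=\min\{p,2\}$. The condition $p>p_*$ says exactly that $\beta>\frac1{p_0}-\frac12$. For small $\e>0$ define $q_1,q_2$ by
\[
\frac1{q_2}=\frac12-\frac{s-\frac12+\e}{N-1},\qquad\frac1p+\frac1{q_1}+\frac1{q_2}=1 .
\]
Both lie in $(2,\infty)$, because $\frac{s-1/2}{N-1}<\frac1p<\frac{2s}N\le\frac12+\frac{s-1/2}{N-1}$.

Let $W=W_y\psi$. Identity \eqref{green}, applied to $W$ with $h=0$, shows that $\|W(\rho\,\cdot)\|\le\|\psi\|$ for $\rho<1$. For $|x|=\rho$ and $d=\frac{1-\rho}2$, (F2) gives
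\[
W(x,0)^2\le Cd^{2s-2-N}\int_{(x,0)+B_d^+}W^2\dm .
\]
The shell $\{||z|-\rho|<d\}$ contributes at most $Cd\|\psi\|^2$ to $\int W^2\dm$. Taking the supremum in $x$, or integrating in $x$, we find
\[
\|W(\rho\,\cdot,0)\|_{L^q(\Sp^{N-1})}\le C(1-\rho)^{s-1-(N-1)(\frac12-\frac1q)}\|\psi\|
\]
for $q=\infty$ and $q=2$, and so for all $q$ in between. For $q=q_1$ the exponent is $\beta-1+\e$.

Next, extend the trace of $U_y$ from $B_1'$ to $\R^N$ boundedly in $\Ds$, and let $v$ correspond to it by \eqref{cyl}. The embeddings
\[
H^s(\mathcal Z)\subset H^{\frac12-\e}\big(\R;H^{s-\frac12+\e}(\Sp^{N-1})\big)\subset L^{1/\e}\big(\R;L^{q_2}(\Sp^{N-1})\big)
\]
and \eqref{EH} bound the norm of $v$ in the last space by $C\sqrt{E+H}$.

Finally, let $a(y)=\|h_y\|_{L^p(\Sp^{N-1})}$. Since $\int_{-\infty}^0a^pe^{(N-2sp)y}dy=\eta^p$ and $2sp>N$, we have $\|a\|_{L^{p_0}}\le C\eta$. In polar coordinates with $\rho=e^{-\sigma}$, H\"older's inequality gives
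\[
|\langle F(y),\psi\rangle|\le C\|\psi\|\int_0^\infty a(y-\sigma)K(\sigma)\|v(-\sigma)\|_{L^{q_2}}d\sigma,\qquad
K(\sigma)=(1-e^{-\sigma})^{\beta-1+\e}e^{-\frac{N-2s}2\sigma}.
\]
So we may take $\delta=C(a^m*K^m)^{1/m}$, with $m=\frac1{1-\e}$. By Young's inequality,
\[
\|\delta\|_{L^2}\le C\|a\|_{L^{p_0}}\|K\|_{L^q},\qquad\tfrac1q=\tfrac32-\e-\tfrac1{p_0}.
\]
The last norm is finite because $\beta>\frac1{p_0}-\frac12$. This proves \eqref{F}. We note that $F$ is measurable: for $\psi\in C_c^\infty(\Sp^N_+)$, monotonicity makes $y\mapsto W_y\psi$ continuous outside a countable set.

\emph{Step 3: almost monotonicity.} For $\sigma>0$, the monotonicity of $q_y$ and \eqref{ode} give
\[
E(y+\sigma)\ge q_y(\phi(y+\sigma))\ge E(y)+2\langle\phi'(y)+F(y),\phi(y+\sigma)-\phi(y)\rangle .
\]
Thus $E'\ge2\langle\phi'+F,\phi'\rangle$ in the sense of distributions. Also $E=\langle\phi'+F,\phi\rangle$ and $H'=2\langle\phi',\phi\rangle$. With $\psi=\phi'+F/2$ we get
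\[
H^2\mathcal N'\ge2\big(\|\psi\|^2H-\langle\psi,\phi\rangle^2\big)-\tfrac12\big(\|F\|^2H-\langle F,\phi\rangle^2\big)\ge-\tfrac12\|F\|^2H .
\]
Put $M=N+2-2s+2\mathcal N\ge2(\mathcal N+1)$ and $J=\log H+(N+2-2s)y$. By \eqref{F},
\[
M'\ge-\tfrac12\delta^2M,\qquad|J'-M|\le2\delta\sqrt M .
\]
The first inequality gives $M(y)\le(1+C\eta)M(\bar y)$ for a.e.\ $y<\bar y$. On an interval $T$ of length at least $\frac12$ we have $\int_TM\ge1$, so the second gives $|\int_T(J'-M)|\le C\eta\int_TM$.

Let $y_i=\log r_i$. It follows that, for a number $\lambda=(1+C\eta)l_1/l_2$ and every $\sigma>0$,
\[
J(y_1-\sigma)\le\tfrac1{1+\lambda}J(y_0-\sigma)+\tfrac\lambda{1+\lambda}J(y_2-\sigma).
\]
Since $I(e^y)=\int_0^\infty e^{J(y-\sigma)}d\sigma$, H\"older's inequality yields $I(r_1)^{1+\lambda}\le I(r_0)I(r_2)^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sucp} in case {\rm(c)}]
Let $u\not\equiv0$ and let $r$ be small. We rescale the ball with centre $c_r$ and radius $r/2$ to the unit ball, so that $\eta\le Cr^{2s-N/p}$. We apply Proposition \ref{p:three} to the radii which before rescaling are $\frac r8-|c_r|$, $\frac r4+|c_r|$ and $\frac r2-|c_r|$. By inclusion of balls,
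\[
\log\frac{I(r/4)}{I(r/8)}\le\big(1+C\omega(r)+Cr^{2s-N/p}\big)\log\frac{I(r/2)}{I(r/4)} ,
\]
where $I$ is centred at $0$. The product of these factors over $r=2^{-j}$ converges. Hence $I(2^{-j})/I(2^{-j-1})$ is bounded, and $U$ is not flat.
\end{proof}

\section{Blow-up limits and local asymptotics}\label{s:asym}

Let $\mathbb H=\{x_N<0\}$. The homogeneous $\mathbb H$-harmonic functions have degrees $k+s$, $k\in\N$. Let $\mathcal Y_k$ be the space of those of degree $k+s$. The space $\mathcal Y_0$ is spanned by
\[
\Psi_0=\Big(\sqrt{x_N^2+t^2}-x_N\Big)^s .
\]

\begin{Lemma}\label{l:app}
Let $U\in H^1(B_1^+)$ vanish off $\Omega$ and satisfy \eqref{weak} with $R=1$. Suppose that, for a small $\e$,
\[
B_1'\cap\{x_N<-\e\}\subset B_1'\cap\Omega\subset\{x_N<\e\},\qquad\|h\|_{L^{N/2s}(B_1')}\le\e .
\]
Then $[U-W]_{1/4}\le C\e[U]_1$ for some function $W$ which is $\mathbb H$-harmonic in $B^+_{1/4}$.
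\end{Lemma}

\begin{proof}
Let $[U]_1=1$. As in \eqref{cacc}, $\|U\|_{H^1(B^+_{3/4})}\le C$. Let $V$ be $\Omega$-harmonic in $B^+_{3/4}$ and equal to $U$ on $\{|z|=\frac34\}$. Then $\|U-V\|_{H^1}\le C\e$, and $|V|\le C$ in $B^+_{2/3}$ by (F2).

Put $\Psi_\pm=\Psi_0(\cdot\mp\e e_N)$, so that $\Psi_-\le\Psi_+$, and $\Psi_+\ge ct^{2s}\ge ct^2$ in $B_1^+$. For $|\bar x|<\frac13$ and a large constant $K$, the function
\[
K\Psi_++|x-\bar x|^2-\tfrac N{2-2s}t^2
\]
is at least $|z-(\bar x,0)|^2$. It solves the extended equation, with zero Neumann data on $\{x_N<\e\}$. We compare a multiple of it with $\pm V$ in $(\bar x,0)+B^+_{1/3}$ and evaluate at $x=\bar x$. This gives $|V|\le M\Psi_+$ in $B^+_{1/3}$, with $M=M(N,s)$.

Let $\widetilde V=\max\{-M\Psi_-,\min\{V,M\Psi_-\}\}$. Let $W_-$ be $\{x_N<-\e\}$-harmonic in $B^+_{1/3}$ and equal to $\widetilde V$ on $\{|z|=\frac13\}$. Then $\|W_-\|_{H^1}\le C$. The inequality
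\[
|V-W_-|\le M(\Psi_+-\Psi_-)
\]
holds on $\{|z|=\frac13\}$ and on $\{t=0,\ x_N\ge-\e\}$. All four functions have zero Neumann data on $\{x_N<-\e\}$, so by the maximum principle it holds in $B_{1/3}^+$. A horizontal translation by $\e$ changes an $H^1$ function by $O(\e)$ in $L^2$. We apply this to $\Psi_0$ and to $W_-$, and take $W=W_-(\cdot-\e e_N)$.
\end{proof}

\begin{Proposition}\label{p:asym}
Assume {\rm(D)} and $h\in L^p$ with $p>\frac N{2s}$. Let $U\in H^1(B_R^+)$ vanish off $\Omega$ and satisfy \eqref{weak}. If $U$ is not flat, then for some $k\in\N$ the functions $\lambda^{-k-s}U(\lambda\,\cdot)$ converge in $H^1(B_1^+)$, as $\lambda\to0^+$, to a nonzero element of $\mathcal Y_k$.
\end{Proposition}

\begin{proof}
We use a discrete argument of Levinson type in $L^2(B_1^+)$. Let $\Pi_k$ be the orthogonal projection on $\mathcal Y_k$, and set
\[
DV=V(\cdot/4),\qquad b_k=4^{-k-s},\qquad P_k=b_k^{-1}\Pi_kD,\qquad T=\sum_k\Pi_kD .
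\]
Then $P_kP_l=\delta_{kl}P_k$ and $T^n=\sum_kb_k^nP_k$ for $n\ge1$. Hence, with $Q_k=\mathrm{Id}-\sum_{l<k}P_l$, we have $b_k^{-n}T^nQ_k\to P_k$ in norm.

Let $V_j=U(4^{-j}\cdot)$ and $f_j=V_{j+1}-TV_j$. By Lemma \ref{l:app} and (F4), for large $j$,
\[
\|f_j\|\le\e_j\|V_j\|,\qquad\e_j=C\big(\omega(4^{-j})+4^{-j(2s-N/p)}\big),\qquad\sum_j\e_j<\infty .
\]
Fix $b_{-1}>\|D\|$. We claim that, if $V_j=o(b_{k-1}^j)$, then $b_k^{-j}V_j$ converges to an element of $\mathcal Y_k$. Under this assumption we may solve for $P_lV_j$, $l<k$, starting from $j=\infty$. For $j\ge J$ this gives
\begin{equation}\label{duh}
V_j=T^{j-J}Q_kV_J+\sum_{J\le i<j}T^{j-1-i}Q_kf_i-\sum_{l<k}\sum_{i\ge j}b_l^{j-1-i}P_lf_i .
\end{equation}
Let $w_j=b_k^j+\sigma b_{k-1}^j$ with $\sigma>0$, so that $S=\sup_{j\ge J}\|V_j\|/w_j$ is finite. The operators acting on $f_i$ in \eqref{duh} have norm at most $C_kw_j/w_i$. Therefore
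\[
S\le C_kb_k^{-J}\|V_J\|+C_kS\sum_{i\ge J}\e_i .
\]
Fixing $J$ large and letting $\sigma\to0$, we get $V_j=O(b_k^j)$. Then $\sum b_k^{-i}\|f_i\|<\infty$, and dominated convergence in \eqref{duh} proves the claim.

The assumption of the claim holds for $k=0$. Since $U$ is not flat, there is a first $k$ for which the limit $\Psi$ is nonzero. By homogeneity of $\Psi$, $\lambda^{-k-s}U(\lambda\,\cdot)\to\Psi$ in $L^2(B_4^+)$ as $\lambda\to0^+$. By \eqref{cacc} the convergence is also weak in $H^1(B_2^+)$. Comparing \eqref{cacc} for the rescaled functions with the same identity for $\Psi$, we see that the energies of their products with $\chi$ converge. So the convergence is strong in $H^1(B_1^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asym}]
By Theorem \ref{t:sucp}, $U$ is not flat, and Proposition \ref{p:asym} applies. The statement for $u$ follows by taking traces, and $Y(\cdot,0)\not\equiv0$ by (F3).
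\end{proof}

\section{Construction of the counterexample}\label{s:ce}

From now on $\frac12<s<1$ and $N\ge4$. \emph{Invariant} means invariant under rotations of the $(x_1,x_2)$-plane. A function has \emph{frequency $n$} if it depends on the polar angle $\alpha$ of that plane as a combination of $\cos n\alpha$ and $\sin n\alpha$. A cone $\{x_N<g(x')\}$ is \emph{$\e$-admissible} if $g$ is invariant, $1$-homogeneous, smooth outside $0$, and $|\nabla g|\le\e\le\frac1{10}$. For such a cone, $\E(\Co,\gamma)$ is the direct sum of its subspaces $\E^n(\Co,\gamma)$ of frequency $n$. We write $X(D)$ for the space of functions in $\Du$ vanishing off $D$.

We shall twice use the following observation.
\begin{itemize}
\item[(O)] Let $D$ agree with $\Co$ in $B'_{2r}$ and let $\Psi\in\E(\Co,\gamma)$. Let $Z\in X(D)$ satisfy $\int\nabla Z\cdot\nabla V\dm=\int_{B_r^+}\Psi V\dm$ for all $V\in X(D)$. If $Z$ and $t^{1-2s}\partial_tZ$ vanish on a ball of $\{t=0,\ |x|>r\}$, then $\Psi=0$.
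\end{itemize}
Indeed, $Z=0$ outside $B_r^+$ by (F3). Taking $V=\chi_r\Psi$, we find $\int_{B_r^+}\Psi^2\dm=\int\nabla Z\cdot\nabla\Psi\dm=0$.

\subsection{Domains joining two cones}

Fix $\e$-admissible cones $\Co_i=\{x_N<g_i\}$, $i=1,2$, and numbers $1<\gamma\le\gamma'$. Put $\E_1=\E(\Co_1,\gamma)$ and $\E_2=\E(\Co_2,\gamma')$. Using a fixed radial cut-off, let $g$ equal $g_2$ for $|x'|\le2$ and $g_1$ for $|x'|\ge3$. Let $A=\{2<|x'|<3\}$. For smooth $\eta$ supported in $\overline A$, with $\|\eta\|_{C^1}<\e$, set
\[
D_\eta=\{x_N<g(x')+\eta(x')\}.
\]
These graphs have slope at most $C\e$.

A \emph{source} is a bounded linear functional $L$ on $\Du$ such that $L(V)$ depends only on the values of $V$ in $\{|z|<1\}\cup\{|z|>4\}$. Let $Z_L^\eta\in X(D_\eta)$ solve $\int\nabla Z\cdot\nabla V\dm=L(V)$ for all $V\in X(D_\eta)$. The form $B_\eta(L,L')=L'(Z_L^\eta)$ is symmetric. We need a version of the fractional Hadamard formula (compare \cite{DFW}).

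\begin{Lemma}\label{l:had}
The map $\eta\mapsto B_\eta(L,L')$ is smooth for the $C^1$ norm. There are $c_0>0$ and continuous functions $a_L^\eta$ on $A$, linear in $L$ and equivariant under rotations of the $(x_1,x_2)$-plane, such that
\[
dB_\eta(L,L')[\dot\eta]=c_0\int_A\dot\eta\,a_L^\eta\,a_{L'}^\eta\,dx'\qquad\text{for all }\dot\eta\in C_c^\infty(A).
\]
\end{Lemma}

\begin{proof}
Let $\xi(z)=\dot\eta(x')\chi(0,x_N,t)$. For small $\dot\eta$, the diffeomorphism $z\mapsto z+\xi(z)e_N$ maps $D_\eta$ to $D_{\eta+\dot\eta}$. It preserves $t$ and does not affect sources. After pulling back, we have a coercive form on the fixed space $X(D_\eta)$ which depends smoothly on $\dot\eta$. This proves smoothness. With $Z=Z_L^\eta$ and $Z'=Z^\eta_{L'}$, the derivative is $-S(\xi)$, where
\[
S(\xi)=\int\big(\partial_N\xi\,\nabla Z\cdot\nabla Z'-\partial_NZ\,\nabla\xi\cdot\nabla Z'-\partial_NZ'\,\nabla\xi\cdot\nabla Z\big)\dm .
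\]
We study $S$ for arbitrary smooth $\xi$ supported in $\{1<|z|<4\}$. Suppose first that $\xi$ vanishes near the edge $\partial D_\eta\times\{0\}$. By difference quotients, $\xi\partial_NZ$ and $\xi\partial_NZ'$ belong to $X(D_\eta)$. Using them as test functions for $Z'$ and $Z$, we get $S(\xi)=0$.

At a point $q$ of the edge, apply the step $k=0$ of the proof of Proposition \ref{p:asym}. It shows that $\lambda^{-s}Z(q+\lambda\,\cdot)$ converges in $H^1_{\rm loc}$ to a multiple of the rotated copy of $\Psi_0$. We call the coefficient $a_L^\eta(q')$. By \eqref{duh}, the $L^2$ convergence is locally uniform in $q$. So $a_L^\eta$ is continuous, and by \eqref{cacc} the energy of $Z$ in $q+B_\lambda^+$ is at most $C\lambda^N$. The same holds for $Z'$.

Cutting $\xi$ off at distance $\lambda$ from the edge and letting $\lambda\to0$, we deduce that locally $|S(\xi)|\le C\int_{\partial D_\eta}|\xi|$. Thus $S$ is a measure on the edge with locally bounded density. Blow up at a Lebesgue point of this density, where the outer normal is $\nu$. The density there equals $a_L^\eta a_{L'}^\eta$ times the density for the tangent half-space with $Z=Z'=\Psi_0$.

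In the half-space, the tangential part of $e_N$ contributes nothing. So that density is $-\nu_Nc_0$, where $c_0$ is the flux of
\[
t^{1-2s}\big(|\nabla\Psi_0|^2e_N-2\partial_N\Psi_0\nabla\Psi_0\big)
\]
through a half-circle $\{x_N^2+t^2=\varrho^2,\ t>0\}$. We have
\[
\partial_\varrho\Psi_0=-\partial_N\Psi_0=\frac{s\Psi_0}\varrho,\qquad
|\nabla\Psi_0|^2=\frac{2s^2\Psi_0^2}{\varrho(\varrho-x_N)} .
\]
The normal component of the field is therefore $t^{1-2s}|\nabla\Psi_0|^2$, and $c_0>0$. Since $\nu_N$ times the surface measure is $dx'$, the formula follows.
\end{proof}

For $\Phi\in H^1(B_8^+)$ and $\Psi\in\E_2$ define the sources
\[
L_\Phi(V)=\int(\Phi\nabla V-V\nabla\Phi)\cdot\nabla\chi_4\dm,\qquad M_\Psi(V)=\int_{B_1^+}\Psi V\dm .
\]
If $\Phi\in\E_1$, then $U_\Phi^\eta=(1-\chi_4)\Phi+Z^\eta_{L_\Phi}$ is $D_\eta$-harmonic in every half-ball. It is nonzero when $\Phi\ne0$, because then $(1-\chi_4)\Phi\notin\Du$. It has order at least $\gamma'$ at the origin exactly when the functional
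\[
\mathcal T_\Phi(\eta)\in\E_2^*,\qquad\mathcal T_\Phi(\eta)\Psi=B_\eta(L_\Phi,M_\Psi),
\]
is zero.

\begin{Lemma}\label{l:gen}
There is an invariant $\eta_0$ such that $d\mathcal T_\Phi(\eta_0):C_c^\infty(A)\to\E_2^*$ is onto for every $\Phi\in\E_1\setminus\{0\}$.
\end{Lemma}

\begin{proof}
Fix a nonempty invariant open set $O\subset A$. Let $K(\eta)$ be the space of all $\Phi\in\E_1$ such that $dB_\eta(L_\Phi,L')[\dot\eta]=0$ for every source $L'$ and every $\dot\eta\in C_c^\infty(O)$. Its dimension is upper semicontinuous, so $\{\eta:K(\eta)=0\}$ is open. We claim that this set is dense among invariant $\eta$.

If not, $\dim K$ is a positive constant on a nonempty open set of invariant $\eta$. There $K$ is locally defined by finitely many independent equations, so it is a smooth map into a Grassmannian. Restrict it to an affine space directed by invariant elements of $C_c^\infty(O)$, of dimension larger than that of the Grassmannian. Near a point of maximal rank, the constant rank theorem gives a nonconstant smooth curve along which $K$ is constant.

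Take $0\ne\Phi\in K$. Along the curve, $L'(Z^\eta_{L_\Phi})$ is constant for every source $L'$. Hence $U^\eta_\Phi$ does not depend on $\eta$ in $\{|z|>4\}$, nor anywhere else, by analyticity. So one function is harmonic for two different domains $D_\eta$. Between the two graphs it has zero Dirichlet and Neumann data. By (F3) it vanishes, a contradiction. This proves the claim.

The same argument applies to the sources $M_\Psi$, $\Psi\in\E_2$, with (O) giving the final contradiction. Now let $O$ run through a countable base of invariant open sets. By Baire's theorem and Lemma \ref{l:had}, there is an invariant $\eta_0$ with this property: for $\Phi,\Psi\neq0$, neither $a^{\eta_0}_{L_\Phi}$ nor $a^{\eta_0}_{M_\Psi}$ vanishes identically on a nonempty invariant open set.

Since $\E_1$ is finite-dimensional and stable under rotations, $a^{\eta_0}_{L_\Phi}$ is a trigonometric polynomial in $\alpha$. It is therefore nonzero on a dense subset of $A$. By continuity, $a^{\eta_0}_{L_\Phi}a^{\eta_0}_{M_\Psi}\not\equiv0$. By Lemma \ref{l:had}, no $\Psi\ne0$ annihilates the range of $d\mathcal T_\Phi(\eta_0)$.
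\end{proof}

\subsection{Gluing at a small scale}

Fix a ball $B^*\subset\R^N\setminus B_3'$. For an open set $\Omega\subset B_2'$, let $\mathcal S(\Omega)$ be the space of extensions of those $u\in\Ds$ which are $s$-harmonic in $\Omega$ and agree outside $\Omega$ with an element of $C_c^\infty(B^*)$.

\begin{Proposition}\label{p:glue}
Suppose that $\dim\E^n(\Co_1,\gamma)>\dim\E^n(\Co_2,\gamma')$ for some $n$. Let $\Omega$ agree with $\Co_1$ near $0$, let $U\in\mathcal S(\Omega)$ have order at least $\gamma$, and let $\delta>0$. Denote by $\Omega_{\rho,\eta}$ the set equal to $\rho D_\eta$ in $B'_{4\rho}$ and to $\Omega$ elsewhere. Then, for every small $\rho$, there are $\eta$ and $U'\in\mathcal S(\Omega_{\rho,\eta})$ of order at least $\gamma'$ such that
\begin{equation}\label{close}
\|U'-U\|_{\Du}\le\delta,\qquad[U'-U]_r\le\delta r^{\gamma-1}\quad\text{for }0<r\le1 .
\end{equation}
\end{Proposition}

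\begin{proof}
Let $\eta_0$ be as in Lemma \ref{l:gen}. The linear map $\Phi\mapsto\mathcal T_\Phi(\eta_0)$ preserves the frequency, so by hypothesis its kernel contains some $\Phi\ne0$. Write $\Phi=\sum\Phi_i$, with $\Phi_i$ homogeneous of degree $d_i$. Fix $\beta\in(\gamma-1,\gamma)$ larger than every $d_i$.

We first check that the orthogonal projection $\mathcal S(\Omega)\to\E_1$ in $L^2(B_r^+)$ is onto for small $r$. This is a Runge property in the spirit of \cite{DSV}. Let $\Psi\in\E_1$ be orthogonal to $\mathcal S(\Omega)$, and let $Z\in X(\Omega)$ be as in (O). Let $V$ be smooth and supported in a half-ball over a compact subset of $B^*$. Choose $Z_V\in X(\Omega)$ with $V+Z_V\in\mathcal S(\Omega)$. Then
\[
0=\int_{B_r^+}\Psi Z_V\dm=\int\nabla Z\cdot\nabla Z_V\dm=-\int\nabla Z\cdot\nabla V\dm .
\]
So $Z$ has zero Dirichlet and Neumann data on $B^*$, and $\Psi=0$ by (O).

We can thus pick $U_i\in\mathcal S(\Omega)$ such that $U_i-\Phi_i$ has order at least $\gamma$. By (F4) and \eqref{cacc},
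\[
\Phi^\rho:=\rho^{-\beta}\Big(U+\sum_i\rho^{\beta-d_i}U_i\Big)(\rho\,\cdot)\longrightarrow\Phi\quad\text{in }H^1(B_8^+)\text{ as }\rho\to0 .
\]
Let $Z^{\rho,\eta}\in X(\rho^{-1}\Omega_{\rho,\eta})$ be the solution with source $L_{\Phi^\rho}$. These functions are bounded in $\Du$, and
\[
U'=\rho^\beta\big((1-\chi_4)\Phi^\rho+Z^{\rho,\eta}\big)(\cdot/\rho)\in\mathcal S(\Omega_{\rho,\eta}).
\]

By Lemma \ref{l:gen}, there is a small closed finite-dimensional ball centred at $\eta_0$ which $\mathcal T_\Phi$ maps diffeomorphically onto a neighbourhood of $0$. On this ball consider the continuous maps
\[
\mathcal T^\rho(\eta)\Psi=M_\Psi(Z^{\rho,\eta}).
\]
They converge uniformly to $\mathcal T_\Phi$. To see this, let $\rho\to0$ and $\eta\to\bar\eta$, and pull back to $\eta_0$ as in Lemma \ref{l:had}. The domains then agree with $D_{\eta_0}$ on larger and larger balls. So every weak limit of the solutions lies in $X(D_{\eta_0})$. It solves the limit equation for compactly supported test functions, which are dense in $X(D_{\eta_0})$. Hence it is the pull-back of $Z^{\bar\eta}_{L_\Phi}$.

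By Brouwer degree, $\mathcal T^\rho$ has a zero $\eta$ for all small $\rho$. For this $\eta$, $U'$ has order at least $\gamma'$.

The definition of $U'$ shows that $U'\to U$ in $\Du$ as $\rho\to0$. For $\rho\le r\le1$, Hardy's inequality gives
\[
[U']_r\le C\Big(r^\gamma+\sum_i\rho^{\beta-d_i}r^{d_i}+\rho^\beta\Big)\le Cr^\beta .
\]
For $r\le\rho$ we have $[U']_r\le(r/\rho)^{\gamma'}[U']_\rho\le Cr^\beta$. The constants do not depend on $\rho$, and $\beta>\gamma-1$. So the second inequality in \eqref{close} holds for $r$ below a fixed radius. For larger $r$ it follows from the convergence in $\Du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ce}]
Let $\Gamma$ be the unit circle of the $(x_1,x_2)$-plane. Since $N\ge4$, there is a smooth invariant function $g_0$ on $\Sp^{N-2}$ with $g_0<0$ on $\Gamma$ and $\int g_0>0$. Extend it $1$-homogeneously, normalize it so that $|\nabla g_0|\le1$, and let $\Co^\pm_\e=\{x_N<\pm\e g_0\}$. Then $\Gamma\cap\overline{\Co_\e^+}=\emptyset$ and $\Gamma\subset\Co^-_\e$. For small $\e$, the cross-section of $\Co_\e^+$ has larger measure than that of $\Co_\e^-$.

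Let $\gamma_k=k+s+\frac12$. By Lemma \ref{l:count} below, we can let $\e_k$ tend monotonically to zero so slowly that, for all $k\ge k_0$,
\[
\dim\E(\Co^+_{\e_k},\gamma_k)>\dim\E(\Co^-_{\e_k},\gamma_k),\qquad
\E^{k+1}(\Co^-_{\e_k},\gamma_k)\ne\{0\}=\E^{k+1}(\Co^+_{\e_{k+1}},\gamma_{k+1}).
\]
So Proposition \ref{p:glue} applies to each arrow of the chain
\[
\cdots\longrightarrow(\Co^+_{\e_k},\gamma_k)\longrightarrow(\Co^-_{\e_k},\gamma_k)\longrightarrow(\Co^+_{\e_{k+1}},\gamma_{k+1})\longrightarrow\cdots
\]

Start with a domain $\Omega_0\subset B_2'$ which is smooth outside $0$ and equals $\Co^+_{\e_{k_0}}$ in $B_1'$. As $\mathcal S(\Omega_0)$ is infinite-dimensional, it contains some $U_0$ of norm $1$ and of order at least $\gamma_{k_0}$. At the $j$-th arrow take $\delta=4^{-j}$, with radii $\rho_j$ decreasing rapidly to zero. We obtain domains $\Omega_j$ and functions $U_j$.

Outside any neighbourhood of $0$, the domains $\Omega_j$ eventually coincide with a fixed domain $\Omega$. Near $0$ its boundary is a graph, smooth outside $0$, whose slope tends to zero at $0$. Thus $\Omega$ is of class $C^1$.

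By \eqref{close}, $U_j\to U$ in $\Du$ and $\|U-U_0\|_{\Du}\le\frac13$, so $U\not\equiv0$. Its trace $u$ is $s$-harmonic in $\Omega$ and vanishes in $B_1'\setminus\Omega$, and $U=\mathcal H(u)$. If $U_j$ has order at least $\gamma_k$ in the chain, then \eqref{close} gives $[U]_r\le[U_j]_r+r^{\gamma_k-1}\le C_jr^{\gamma_k-1}$. Hence $U$ is flat, and (F2) gives the pointwise bounds.
\end{proof}

\appendix

\section{Counting homogeneous solutions in cones}\label{s:app}

\begin{Lemma}\label{l:count}
Let $\Co$ be an admissible cone, $\Sigma=\Co\cap\Sp^{N-1}$ and $\gamma_k=k+s+\frac12$. As $k\to\infty$:
\begin{itemize}
\item[(i)] $\dim\E(\Co,\gamma_k)=n_k+(c_N|\Sigma|+o(1))k^{N-1}$, where $n_k$ and $c_N>0$ do not depend on $\Co$;
\item[(ii)] if $\Gamma\cap\overline\Sigma=\emptyset$, then eventually $\E^k(\Co,\gamma_k)=\{0\}$;
\item[(iii)] if $\Gamma\subset\Sigma$, then eventually $\E^{k+1}(\Co,\gamma_k)\ne\{0\}$.
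\end{itemize}
\end{Lemma}

\begin{proof}
By (F4), $\dim\E(\Co,\gamma)$ is the negative index of
\[
\mathcal Q_\gamma(\psi)=\int_{\Sp^N_+}\theta_{N+1}^{1-2s}\big(|\nabla_{\Sp^N}\psi|^2-\gamma(\gamma+N-2s)\psi^2\big)dS
\]
on functions vanishing off $\Sigma$. We reduce this to the boundary, following Friedlander \cite{Fr}.

The homogeneous solutions with zero trace are of the form $t^{2s}P(x,t)$, with $P$ a polynomial (see \cite[Appendix B]{DFV}). Their degrees lie in $2s+\N$, which does not contain $\gamma_k$. Let $n_k$ be the dimension of the span of those of degree less than $\gamma_k$. For $\gamma=\gamma_k$, each $\varphi\in H^s(\Sp^{N-1})$ then has a unique extension $\varphi^\gamma$ which is $\mathcal Q_\gamma$-orthogonal to all functions with zero trace. Moreover
\[
\mathcal Q_\gamma(\varphi^\gamma)=\kappa_s\sum_\ell\Theta_\ell\big(\gamma+\tfrac{N-2s}2\big)\|\varphi_\ell\|^2,
\]
with norms in $L^2(\Sp^{N-1})$. Indeed, for $\Re\gamma=-\frac{N-2s}2$ this is the identity $\|\mathcal H(u)\|_{\Du}^2=\kappa_s\|u\|^2_{\Ds}$, written frequency by frequency. For each $\ell$, both sides are meromorphic in $\gamma$.

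Thus $\dim\E(\Co,\gamma_k)-n_k$ is the negative index of
\[
\mathfrak q_k(\varphi)=k^{-2s}\sum_\ell\Theta_\ell(\tau_k)\|\varphi_\ell\|^2
\]
on functions vanishing outside $\Sigma$. The same splitting holds in each frequency. By Lemma \ref{l:symb}, the coefficients of $\mathfrak q_k$ are negative exactly for $\ell\le k+1$, and have size $k^{-2s}(1+|\ell-k|)^s(k+\ell)^s$.

(ii) A solution with zero trace and frequency $k$ has degree at least $k+2s>\gamma_k$. So it suffices to show that $\mathfrak q_k\ge0$ in frequency $k$. The harmonics of frequency $k$ and degree at most $k+1$ are spanned by the real and imaginary parts of $(x_1+ix_2)^k$ and $x_j(x_1+ix_2)^k$, $j\ge3$. Once normalized, they are exponentially small on $\Sigma$. Hence $\|\varphi_k\|+\|\varphi_{k+1}\|\le e^{-ck}\|\varphi\|$, and the positive terms dominate.

(iii) Let $Y=\Re(x_1+ix_2)^{k+1}$, and let $\zeta\in C_c^\infty(\Sigma)$ be invariant and equal to $1$ near $\Gamma$. Then $\|\zeta Y-Y\|_{H^1}\le e^{-ck}\|Y\|$, so $\mathfrak q_k(\zeta Y)<0$ for large $k$.

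(i) We use Weyl's law for the Dirichlet problem for $(-\Delta_{\Sp^{N-1}})^j$ in a smooth open set $\Sigma'$, see \cite{SV}. For fixed $j\ge1$ and $L\to\infty$, it provides a subspace $\mathcal W(\Sigma',L)\subset C_c^\infty(\Sigma')$ of dimension $(c_N|\Sigma'|+o(1))L^{N-1}$ on which
\[
\sum_\ell\ell^{2j}\|\varphi_\ell\|^2\le L^{2j}\|\varphi\|^2 .
\]
The constant $c_N$ does not depend on $j$. Fix a small $\delta>0$.

The coefficients of $\mathfrak q_k$ are at most $-c_\delta<0$ for $\ell\le(1-\delta)k$, and at most $C(\ell/k)^2$ otherwise. On $\mathcal W(\Sigma,(1-2\delta)k)$ we have
\[
\sum_{\ell>(1-\delta)k}(\ell/k)^2\|\varphi_\ell\|^2\le\Big(\frac{1-2\delta}{1-\delta}\Big)^{2j-2}\|\varphi\|^2 .
\]
So $\mathfrak q_k$ is negative definite there if $j=j(\delta)$ is large. Letting $\delta\to0$ gives the lower bound.

Conversely, let $\mathfrak q_k$ be negative definite on a space $\mathcal V$ of functions vanishing outside $\Sigma$. Let $\Pi$ be the projection on degrees $\ell\le(1+\delta)k$. The coefficients of $\mathfrak q_k$ are bounded below, and are at least $c_\delta$ beyond that range. Hence $\|\varphi\|\le C_\delta\|\Pi\varphi\|$ on $\mathcal V$. On $\mathcal W=\mathcal W(\Sp^{N-1}\setminus\overline\Sigma,k)$ we have $\|\psi-\Pi\psi\|\le(1+\delta)^{-j}\|\psi\|$.

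Suppose that $\varphi\in\mathcal V$, $\psi\in\mathcal W$ and $\Pi\varphi=\Pi\psi$. Since $\varphi\perp\psi$, for large $j$ we get
\[
\|\Pi\varphi\|^2=\langle\varphi,\Pi\psi-\psi\rangle\le2C_\delta(1+\delta)^{-j}\|\Pi\varphi\|^2,
\]
and so $\varphi=\psi=0$. Therefore
\[
\dim\mathcal V\le\operatorname{rank}\Pi-\dim\mathcal W=\big(c_N|\Sigma|+O(\delta)+o(1)\big)k^{N-1},
\]
which is the upper bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams, L. I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.

\bibitem{AE} V. Adolfsson, L. Escauriaza, \emph{$C^{1,\alpha}$ domains and unique continuation at the boundary}, Comm. Pure Appl. Math. 50 (1997).

\bibitem{AEK} V. Adolfsson, L. Escauriaza, C. Kenig, \emph{Convex domains and unique continuation at the boundary}, Rev. Mat. Iberoamericana 11 (1995).

\bibitem{AN} S. Agmon, L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967).

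\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007).

\bibitem{CC} M. Carducci, R. Colombo, \emph{Generic regularity of free boundaries in the obstacle problem for the fractional Laplacian}, arXiv:2412.16066.

\bibitem{DG} A. DelaTorre, M. d. M. Gonz\'alez, \emph{Isolated singularities for a semilinear equation for the fractional Laplacian arising in conformal geometry}, arXiv:1504.03493.

\bibitem{DFV} A. De Luca, V. Felli, S. Vita, \emph{Strong unique continuation and local asymptotics at the boundary for fractional elliptic equations}, Adv. Math. 400 (2022); arXiv:2103.04665.

\bibitem{DFV2} A. De Luca, V. Felli, S. Vita, \emph{Unique continuation from conical boundary points for fractional equations}, arXiv:2405.12718.

\bibitem{DSV} S. Dipierro, O. Savin, E. Valdinoci, \emph{All functions are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. 19 (2017).

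\bibitem{DFW} S. M. Djitte, M. M. Fall, T. Weth, \emph{A fractional Hadamard formula and applications}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{FKS} E. Fabes, C. Kenig, R. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982).

\bibitem{FF} M. M. Fall, V. Felli, \emph{Unique continuation property and local asymptotics of solutions to fractional elliptic equations}, Comm. Partial Differential Equations 39 (2014).

\bibitem{FS} F. Franceschini, O. Savin, \emph{A note on the frequency gaps between integers in the thin obstacle problem}, arXiv:2412.13425.

\bibitem{Fr} L. Friedlander, \emph{Some inequalities between Dirichlet and Neumann eigenvalues}, Arch. Rational Mech. Anal. 116 (1991).

\bibitem{Ha} B. Haberman, \emph{Uniqueness in Calder\'on's problem for conductivities with unbounded gradient}, Comm. Math. Phys. 340 (2015).

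\bibitem{JK} D. Jerison, C. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. 121 (1985).

\bibitem{KZ} C. Kenig, Z. Zhao, \emph{Expansion of harmonic functions near the boundary of Dini domains}, Rev. Mat. Iberoam. 38 (2022).

\bibitem{KL} D. Kriventsov, Z. Li, \emph{Asymptotic expansions for harmonic functions at conical boundary points}, arXiv:2307.10517.

\bibitem{KN} I. Kukavica, K. Nystr\"om, \emph{Unique continuation on the boundary for Dini domains}, Proc. Amer. Math. Soc. 126 (1998).

\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963).

\bibitem{Pr} H. Prasad, \emph{Strong unique continuation for fractional Schr\"odinger operators}, arXiv:2608.30232.

\bibitem{Ru} A. R\"uland, \emph{Unique continuation for fractional Schr\"odinger equations with rough potentials}, Comm. Partial Differential Equations 40 (2015).

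\bibitem{SV} Yu. Safarov, D. Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, Amer. Math. Soc., 1997.

\bibitem{So} C. D. Sogge, \emph{Oscillatory integrals and spherical harmonics}, Duke Math. J. 53 (1986).

\end{thebibliography}

\end{document}
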